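\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ep}{\varepsilon}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\rHH}{\overline{HH}}

\begin{document}

\title{The algebraic loop coproduct as a first-order deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over any field, of the theorem of Rivera, Takeda and Wang that the algebraic Goresky--Hingston coproduct of a smooth connective category, with a nondegenerate pre-Calabi--Yau structure of dimension at least three and a balanced symmetric trivialization of its Chern character, is cocommutative and coassociative. We observe that the coproduct is the first-order term of a deformation of the Chern character over the dual numbers $\kk[\ep]$. Cocommutativity then comes from the involution $\ep\mapsto-\ep$. Coassociativity follows because the contractions of the coproduct are truncated multiplication operators, which commute for degree reasons.
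\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Goresky--Hingston coproduct cuts a family of loops in a closed oriented manifold at its self-intersections \cite{GH,HW}. Rivera, Takeda and Wang \cite{RTW} defined an algebraic version of it. The chains on the free loop space are replaced by the Hochschild complex of a smooth $A_\infty$-category, and Poincar\'e duality by a pre-Calabi--Yau (pre-CY) structure. Their main theorem gives conditions under which this coproduct is cocommutative and coassociative. This article contains a simpler proof.

\subsection{Motivation}
The proof in \cite{RTW} constructs a product on the Hochschild chains of a cone bimodule, proves it commutative and associative, transfers it to a dual complex, and identifies the result with the dual of the coproduct. The identification is the hardest step. It rests on a homotopy made of $53$ diagrams \cite[Lemma 6.4]{RTW} and on several further diagrammatic computations \cite[Appendix A.6.3]{RTW}. We will need neither the dual product nor these computations. The homotopies that occur in the \emph{statement} of the theorem do nearly all the work, once they are read with coefficients in deformed bimodules.

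\subsection{Summary of results}
Let $A$ be a smooth dg or $A_\infty$-category over a field $\kk$, with Hochschild chains $C_*$ and cochains $C^*$. Suppose it has a nondegenerate pre-CY structure of dimension $n$, whose component with two outputs is $\alpha$. The diagonal bimodule has a Chern character $E\in C_*\otimes C_*$. A trivialization $(E_0,H)$ of $E$ onto a subcomplex $W\subseteq C_*$ determines a map
\[ \lambda_H\colon HH_*\longrightarrow \rHH_*\otimes\rHH_*,\qquad \rHH_*=H_*(C_*/W), \]
of degree $1-n$. The definitions are recalled in Section~\ref{sec:coproduct}.

\begin{theorem}[{\cite[Theorems 1.5 and 6.13]{RTW}}]\label{thm:main}
Assume that $A$ is connective, that $n\ge3$, that $(W,H,\alpha)$ is balanced, and that $H$ is $\alpha$-symmetric modulo $W$. Then $\lambda_H$ makes $\rHH_*[n-1]$ a graded cocommutative and coassociative coalgebra.
\end{theorem}

We deduce it from two statements that separate the roles of the hypotheses. Here $T$ exchanges two tensor factors.

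\begin{theorem}\label{thm:parts}
\leavevmode
\begin{enumerate}
\item If $H$ is $\alpha$-symmetric modulo $W$, then $T\lambda_H=(-1)^{n-1}\lambda_H$.
\item If $A$ is connective, $n\ge3$, and $\lambda_H$ vanishes on $H_*(W)$, then the operators $(x\otimes1)\lambda_H$ on $\rHH_*$, for $x\in(\rHH_*)^\vee$, commute in the graded sense. No symmetry of $H$ is required.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
Multiplication by a Hochschild cocycle $\varphi$ deforms the diagonal bimodule over $\kk[\ep]$. If the two outputs of $E$ are deformed in opposite directions, the coproduct of $\varphi$ appears as the coefficient of $\ep$. The symmetry condition on $H$ refers to a chain of homotopies from $E$ to the square of $\alpha$. These homotopies are natural in the coefficient bimodules, so they show that the coproduct can equally be read off from a deformation of $\alpha$. By nondegeneracy, it does not matter which deformation of $\alpha$ is used (Proposition~\ref{prop:formula}).

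Both parts of Theorem~\ref{thm:parts} use this freedom. For (1), we compare a deformation with its mirror image. For (2), we use the deformation given by the action of $\varphi$ on the cone $M$ of $\alpha\colon A^\vee[-n]\to A$. It exhibits $(x\otimes1)\lambda_H$ as a multiplication in the algebra $HH^*(A,M)$ followed by a projection.

\subsection{Relation to existing work}
The closest work is \cite{RTW}, which contains the only earlier proof of Theorem~\ref{thm:main} known to us. We use its definitions but none of its lemmas. We also owe to it the use of the cone, and the idea of a degree count for $n\ge3$ \cite[Proposition 5.19]{RTW}. The principle that a secondary coproduct is a component of a product on a cone appears for Frobenius algebras in \cite{RW} and in Floer theory in \cite{CO1,CO2}; Proposition~\ref{prop:truncated} is an instance of it. The algebra structure on $M$ is a standard reformulation of the pre-CY structure \cite{KTV,Bou}. Lemma~\ref{lem:trace} uses Gerstenhaber's homotopy \cite{Ger} and is modelled on the trace property of Tate's residue \cite{Tate}. For manifolds, the coalgebra identities are proved geometrically in \cite{HW}. Other descriptions of the geometric coproduct, through field theories and through coHochschild complexes, are given in \cite{NS,RT}.

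\subsection*{Conventions}
All gradings are homological, including that of $C^*$, and $V[k]_i=V_{i-k}$. We use the Koszul sign rule, and $V^\vee$ is the graded dual. Connective means non-negatively graded. Categories are strictly unital and Hochschild complexes are normalized. We suppress objects from the notation and write $\B=\bigoplus_{k\ge0}\overline A[1]^{\otimes k}$, where $\overline A=A/\kk1$. For an $A_\infty$-bimodule $N$ we put $C_*(N)=N\otimes\B$ and $C^*(N)=\Hom(\B,N)$, so that $C^*(N^\vee)=C_*(N)^\vee$.

\section{Graphical calculus and pre-CY structures}\label{sec:calculus}

\subsection{Diagrams as words}
We use the graphical calculus of \cite[Section 6]{KTV}, in which the coproduct is defined. A diagram is a directed ribbon graph without directed cycles. Its edges carry bimodules, by default $A$. Its vertices are multilinear operations that accept, besides their incoming edges, an element of $\B$ in each corner. Each face has one source of an element of $\B$, such as the argument of a cochain. To evaluate the diagram, one deconcatenates this element in all ways, distributes the pieces in order among the corners of the face, and composes. If an output is read as a Hochschild chain, one piece leaves with it.

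We record diagrams as words. Letters are edges, and $xy$ is the output of a \emph{multiplication vertex} (the structure maps of $A$ or of a bimodule) with incoming edges $x,y$. The symbol $\otimes$ separates the two outputs of a diagram. There are two elementary homotopies.
\begin{itemize}
\item \emph{Rebracketing.} A multiplication vertex with three inputs is a homotopy $(xy)z\sim x(yz)$. Two sequences of rebracketings with the same ends differ by a boundary. We omit brackets, and include the necessary rebracketings in every homotopy below.
\item \emph{Sliding.} Let an edge $y$ carrying $A$ end in a corner of a closed vertex. This is a homotopy between the two diagrams in which $y$ is multiplied onto an edge bounding that corner. For example, sliding $y$ across a Hochschild cocycle $\varphi$ gives $y\varphi\sim\varphi y$.
\end{itemize}
Koszul signs are implicit in $\sim$. The first rule restates the $A_\infty$-relations, and the second restates that the vertex is closed. Hence \emph{both hold whatever bimodules the other edges carry}, provided that each multiplication vertex has at most one input not carrying $A$.

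\subsection{Pre-CY structures}
Let $C_{(l)}=\Hom(\B^{\otimes l},A^{\otimes l})$ be the complex of vertices with $l$ outputs and no incoming edge. A pre-CY structure extends the $A_\infty$-structure $m_{(1)}$ by vertices $m_{(l)}\in C_{(l)}$, $l\ge2$, which are cyclically invariant up to a prescribed sign. Their sum $m$ satisfies $m\circ m=0$, where $\circ$ plugs an output of one vertex into a corner of another in all ways \cite{KTV}. In dimension $n$, the vertex $\alpha=m_{(2)}$ is a cycle of degree $-n$ with $T\alpha=(-1)^n\alpha$. If its outputs are $p$ and $q$, sliding across it reads
\[ py\ \cdots\ q\ \sim\ p\ \cdots\ yq, \]
and likewise with $p$ and $q$ exchanged. For every bimodule $N$ there is a chain map of degree $-n$,
\[ g\colon C_*(N)\to C^*(N),\qquad g(z)=p\,z\,q. \]

We have $C_{(2)}=C^*(A^!)$, where $A^!$ is the bar model of the bimodule dual of $A$. \emph{Nondegeneracy} means that $\alpha$ is an isomorphism $A\to A^![n]$ in the derived category of bimodules. It has two immediate consequences. The map $g\colon C_*\to C^*$ is a quasi-isomorphism, since $C_*(A^!)\simeq C^*$ by smoothness. Also, $[\alpha]$ generates $H_*(C_{(2)})$ as a module over $HH^*$.

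Diagrams with two outputs take values in one of the complexes
\[ V_0=C_*\otimes C_*\ \xrightarrow{\ 1\otimes g\ }\ V_1=C^*(C_*\otimes A)\ \xrightarrow{\ g\otimes1\ }\ V_2=C^*(C^*(A\otimes A)), \]
according to whether the outputs are read as chains or as cochains. In $V_2$ the inner $C^*$ is applied to the first factor $A$ and the outer one to the second. By smoothness, $U\otimes C^*(N)\to C^*(U\otimes N)$ is a quasi-isomorphism for every complex $U$. So the inclusions $C_*\otimes C^*\subseteq V_1$ and $C^*\otimes C^*\subseteq V_2$ are quasi-isomorphisms, and so are both arrows above.

\section{Chern character, coproduct and symmetry}\label{sec:coproduct}

We first transcribe the definitions of \cite{RTW} into words.

\subsection{The Chern character}
The duality between $A$ and $A^!$ is given by two closed vertices of degree zero. The \emph{coevaluation} $\co$ has an output $c$ carrying $A$ and an output carrying $A^!$, and it emits an element of $\B$ into each of its corners. The \emph{pairing} $\eta$ has an input $x$ carrying $A$, an opposite input carrying $A^!$, and two outputs $\eta'(x)$ and $\eta''(x)$. The edge carrying $A^!$ always runs from $\co$ to $\eta$, and we do not write it. Sliding across the two corners of $\eta$ next to $x$ reads
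\[ y\,\eta'(x)\cdots\eta''(x)\sim\eta'(yx)\cdots\eta''(yx),\qquad
   \eta'(x)\cdots\eta''(x)\,y\sim\eta'(xy)\cdots\eta''(xy). \]
The duality is witnessed by a chosen homotopy of bimodule maps $\beta\colon\eta'(x)\,c\,\eta''(x)\sim x$. The \emph{Chern character} is the cycle $E=\eta'(c)\otimes\eta''(c)\in V_0$.

\subsection{The coproduct}
For a cocycle $\varphi\in C^*$, let $\ell$ be the closed bimodule morphism $y\mapsto\varphi y$. It induces the cap product on chains and the cup product on cochains. On anything with two outputs, put
\[ \delta=\ell\otimes1-1\otimes\ell. \]
The four slides
\[ \varphi\eta'(x)\otimes\eta''(x)\ \sim\ \eta(\varphi x)\ \sim\ \eta(x\varphi)\ \sim\ \eta'(x)\otimes\eta''(x)\varphi\ \sim\ \eta'(x)\otimes\varphi\eta''(x) \]
add up to a vertex $\eta_\varphi$ with $d\eta_\varphi=\delta\eta$. Replacing $\eta$ by $\eta_\varphi$ in $E$ gives an element $G(\varphi)\in V_0$ with $dG(\varphi)=\delta E$. Its four terms are the four diagrams of \cite[Section 3.2]{RTW}.

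\begin{definition}[{\cite[Definitions 3.6, 3.7 and 3.9]{RTW}}]
Let $W\subseteq C_*$ be a subcomplex whose homology injects into $HH_*$. A \emph{trivialization} of $E$ onto $W$ is a pair $E_0\in W\otimes W$, $H\in V_0$ with $dH=E-E_0$. Put
\[ \tl_H(\varphi)=G(\varphi)-(-1)^{|\varphi|}\delta H,\qquad \lambda_H=\tl_H\circ g. \]
Modulo $W\otimes C_*+C_*\otimes W$ these are chain maps, and we keep the same names for the maps on homology. The triple $(W,H,\alpha)$ is \emph{balanced} if $\lambda_H(W)\subseteq W\otimes W$ at chain level. In that case $\lambda_H$ vanishes on $H_*(W)$.
\end{definition}

\subsection{The symmetry condition}
Take two copies of $\alpha$: one called $\alpha_{\mathrm I}$ with outputs $p,q$, and one called $\alpha_{\mathrm{II}}$ with outputs $u,v$. The following table defines cycles $D_i\in V_2$ and homotopies $J_i$ between them.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|r@{\;\otimes\;}l|l}
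i & \multicolumn{2}{c|}{\pm D_i} & \pm J_i\\ \hline
0 & p\,\eta'(c)\,q & u\,\eta''(c)\,v & \\
1 & p\,\eta'(cv)\,q & u\,\eta''(cv) & \text{slide $v$ across $\eta$}\\
2 & p\,c\,\eta'(v)\,q & u\,\eta''(v) & \text{slide $c$ across $\eta$}\\
3 & p\,\eta'(v)\,c\,q & u\,\eta''(v) & \text{slide $c$ across $\alpha_{\mathrm I}$}\\
4 & \eta'(pv)\,c\,q & u\,\eta''(pv) & \text{slide $p$ across $\eta$}\\
5 & \eta'(p)\,c\,v\,q & u\,\eta''(p) & \text{slide $v$ across $\alpha_{\mathrm I}$}\\
6 & \eta'(p)\,c\,\eta''(p)\,v\,q & u & \text{slide $\eta''(p)$ across $\alpha_{\mathrm{II}}$}\\
7 & p\,v\,q & u & \text{apply $\beta$}\\
8 & v\,q & u\,p & \text{slide $p$ across $\alpha_{\mathrm{II}}$}
\end{array}
\]
The signs are fixed recursively by $D_0=(g\otimes g)E$ and $dJ_i=D_i-D_{i-1}$. Put
\[ K_i=(g\otimes g)H+J_1+\dots+J_i,\qquad\text{so that}\qquad dK_i=D_i-(g\otimes g)E_0. \]

\begin{definition}\label{def:symmetric}
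We say that $H$ is \emph{$\alpha$-symmetric modulo $W$} if there is $X\in W\otimes W$ such that $dX=(-1)^nTE_0-E_0$ and $K_8-TK_8-(g\otimes g)X$ is exact.
\end{definition}

\begin{remark}\label{rem:compare}
This includes the hypothesis of \cite{RTW}. The homotopies $J_1,\dots,J_7$ are, in order, the seven diagrams of the element $J_\alpha$ of \cite[Appendix A.6.1]{RTW}. The two diagrams of the element $L_\alpha$ of \cite[Lemma 6.2]{RTW} are $J_8$ and $TJ_8$. Hence, up to an overall sign,
\[ K_8-TK_8=(g\otimes g)(H-(-1)^nTH)+J_\alpha+L_\alpha-TJ_\alpha \]
is the expression in \cite[Definition 6.11]{RTW}. (We sign $J_\alpha$ and $L_\alpha$ so that $E$ cancels in the differential of this expression, as it does in the proof of \cite[Proposition 6.15]{RTW}.) That definition asks for exactness modulo $(g\otimes g)X$, with $X$ a sum of tensor products of cycles of $W$. It is made under the standing assumption $TE_0=(-1)^nE_0$ of \cite[Section 6.2.3]{RTW}. So it is a special case of Definition~\ref{def:symmetric}. Section~\ref{sec:example} shows that some condition on $E_0$ is necessary.
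\end{remark}

\subsection{A reduction}
\begin{lemma}\label{lem:reduction}
It suffices to prove Theorem~\ref{thm:parts} when $W$ has zero differential.
\end{lemma}
\begin{proof}
Write $W=W'\oplus W''$ with $dW'=0$ and $W''$ acyclic. Then $E_0=E_0'+dY$ with $E_0'\in W'\otimes W'$ and $Y\in W\otimes W$, and $(E_0',H+Y)$ is a trivialization onto $W'$. It gives the same map on homology, because $C_*/W'\to C_*/W$ is a quasi-isomorphism and $\delta Y\in W\otimes C_*+C_*\otimes W$.

In Definition~\ref{def:symmetric}, $X$ is replaced by $X'=X+Y-(-1)^nTY$. Now $dX'=(-1)^nTE_0'-E_0'$ lies in $W'\otimes W'$ and is exact in $W\otimes W$, so it is zero. Thus $X'$ is homologous to an element of $W'\otimes W'$.
\end{proof}

Throughout Sections~\ref{sec:deformation} and~\ref{sec:cone} we assume $dW=0$. Then $W$ embeds in $HH_*$, and $g$ embeds it in $C^*$ and in $HH^*$. We call all these copies $W$. Let $\overline V_i$ be the quotient of $V_i$ by the span of the pure tensors with at least one factor in $W$. By the K\"unneth formula, $1\otimes g$ and $g\otimes1$ induce isomorphisms
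\[ \rHH_*\otimes\rHH_*=H_*(\overline V_0)\cong H_*(\overline V_1)\cong H_*(\overline V_2). \]

\section{Deformation over the dual numbers and cocommutativity}\label{sec:deformation}

\subsection{Deforming the outputs}
Fix a homogeneous cocycle $\varphi\in C^*$ with class $a$. Let $\ep$ have degree $-|\varphi|-1$ and square zero. Let $A_\pm$ be $A[\ep]$ with $\pm\ep\ell$ added to its bimodule structure maps. It is an $A_\infty$-bimodule because $\ell$ is closed.

We now let first outputs carry $A_-$ and second outputs carry $A_+$, and work linearly over $\kk[\ep]$. If $V$ is one of $V_0,V_1,V_2,C_{(2)}$, or the complex containing $\eta$, this replaces $V$ by $V[\ep]$ with the differential
\[ d_\ep=d-\ep\delta. \]
A \emph{lift} of a cycle of $V$ is a $d_\ep$-cycle that reduces to it modulo $\ep$. For example, $\eta_\ep=\eta+\eta_\varphi\ep$ is a lift of $\eta$. The vertex $\alpha$ also has a lift, because the slides $\varphi v\otimes u\sim v\otimes u\varphi\sim v\otimes\varphi u$ show that $\delta\alpha$ is exact.

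Using $\eta_\ep$ in place of $\eta$ gives the lift $E_\ep=E+G(\varphi)\ep$ of $E$. Since $\ep\,\delta H=-(-1)^{|\varphi|}(\delta H)\ep$, we obtain
\begin{equation}\label{eq:basic}
E_\ep-d_\ep H=E_0+\tl_H(\varphi)\,\ep.
\end{equation}

\subsection{First-order terms}
Let $z=z_0+z_1\ep$ be a cycle in $V_i[\ep]$, and let $K\in V_i$ satisfy $z_0-dK\in W\otimes W$. Write
\[ z-d_\ep K=e+r\ep. \]
Then $dr=\pm\delta e$, which vanishes in $\overline V_i$. We define $R(z,K)=[r]\in H_*(\overline V_i)$. Equation~\eqref{eq:basic} says that $R(E_\ep,H)=\tl_H(a)$.

\begin{lemma}\label{lem:R}
\leavevmode
\begin{enumerate}
\item[(a)] $R(z+d_\ep y,K+y_0)=R(z,K)$ for $y=y_0+y_1\ep$.
\item[(b)] $R(z,K)$ is unchanged if a boundary or an element of $W\otimes W$ is added to $K$.
\item[(c)] Let $\gamma$ be $1\otimes g$ or $g\otimes1$, and let $\gamma_\ep$ be the same map with coefficients in $A_-$ and $A_+$. Then $R(\gamma_\ep z,(-1)^n\gamma K)=\gamma R(z,K)$.
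\end{enumerate}
\end{lemma}
\begin{proof}
In (a), $r$ changes by $dy_1$. In (b), it changes by $\pm\delta$ of the added element, which is exact or vanishes in $\overline V_i$. For (c), we have
\[ \gamma_\ep z-d_\ep\big((-1)^n\gamma_\ep K\big)=\gamma_\ep e+(\gamma r)\ep. \]
Replacing $\gamma_\ep K$ by $\gamma K$ changes the coefficient of $\ep$ by a boundary. The coefficient of $\ep$ in $\gamma_\ep e$ still has one factor in $W$, since $\gamma_\ep$ acts on only one factor.
\end{proof}

\subsection{A formula for the coproduct}
For $\theta\in C_{(2)}$ with outputs $v,u$, put $\theta\cdot\alpha=vq\otimes up\in V_2$, where $q,p$ are the outputs of $\alpha$. This is a chain map in $\theta$, and it is also defined when $v,u$ carry $A_-,A_+$. We have $D_8=\pm\alpha\cdot\alpha$ and $T(\theta\cdot\alpha)=T\theta\cdot T\alpha$.

\begin{lemma}\label{lem:negligible}
For every cycle $\theta\in C_{(2)}$, the class of $\theta\cdot\alpha$ in $H_*(\overline V_2)$ is zero.
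\end{lemma}
\begin{proof}
Since $[\alpha]$ generates $H_*(C_{(2)})$, we may assume that $\theta$ is $\alpha$ with one output multiplied on the left by a Hochschild cocycle. By rebracketing, $\theta\cdot\alpha$ is homologous to $\alpha\cdot\alpha$ with one output multiplied by that cocycle. But $\alpha\cdot\alpha$ is homologous to $\pm(g\otimes g)E_0\in W\otimes W$, and multiplying one factor leaves the other in $W$.
\end{proof}

Suppose that, in some diagram $D$, the edges $\eta'$ and $\eta''$ reach the first and the second output respectively, passing through multiplication vertices only. Then we can replace $\eta$ by $\eta_\ep$ and let these two paths carry $A_-$ and $A_+$. Call the result $D^\eta$. If the outputs $v$ and $u$ of $\alpha_{\mathrm{II}}$ have the same property, we can instead replace $\alpha_{\mathrm{II}}$ by a lift $\alpha_\ep$. Call the result $D^\alpha$. Both reduce to $D$ modulo $\ep$.

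\begin{proposition}\label{prop:formula}
For every lift $\alpha_\ep$ of $\alpha$,
\[ (g\otimes g)\tl_H(a)=R(D_7^\alpha,K_7)=R(D_8^\alpha,K_8). \]
\end{proposition}
\begin{proof}
In rows $0$ to $5$ of the table, $\eta'$ is a letter of the first word, $\eta''$ is a letter of the second, and neither of them is slid. Since the elementary homotopies hold with arbitrary coefficients, $d_\ep J_i^\eta=D_i^\eta-D_{i-1}^\eta$ for $1\le i\le5$. Moreover $D_0^\eta$ is the image of $E_\ep$ under $g\otimes g$ with coefficients in $A_-,A_+$. So \eqref{eq:basic} and Lemma~\ref{lem:R}(a),(c) give
\[ (g\otimes g)\tl_H(a)=R(D_0^\eta,K_0)=R(D_5^\eta,K_5). \]
From $D_5$ to $D_8$, the edge $v$ is a letter of the first word, $u$ is a letter of the second, and neither is slid or enters $\beta$. In the same way,
\[ R(D_5^\alpha,K_5)=R(D_7^\alpha,K_7)=R(D_8^\alpha,K_8). \]

It remains to compare the two lifts of $D_5$. By strict unitality we may write $p=1\,p$, where $1$ is the unit cocycle. Sliding $p$ across $\eta$ then gives a homotopy $J_*$ from $D_5$ to
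\[ D_*=\pm\,\eta'(1)\,c\,v\,q\otimes u\,\eta''(1)\,p=\omega\cdot\alpha,\qquad
   \omega=\pm\,\eta'(1)\,c\,v\otimes u\,\eta''(1)\in C_{(2)}. \]
This homotopy slides none of $\eta',\eta'',u,v$, so both $J_*^\eta$ and $J_*^\alpha$ are defined. By Lemma~\ref{lem:R}(a),
\[ R(D_5^\eta,K_5)-R(D_5^\alpha,K_5)=R(\omega^\eta\cdot\alpha,\,K_5+J_*)-R(\omega^\alpha\cdot\alpha,\,K_5+J_*). \]
Both $\omega^\eta$ and $\omega^\alpha$ are lifts of $\omega$, so $\omega^\eta-\omega^\alpha=\theta\ep$ for a cycle $\theta\in C_{(2)}$. The right side is therefore $\pm[\theta\cdot\alpha]$, which vanishes by Lemma~\ref{lem:negligible}.
\end{proof}

\subsection{Cocommutativity}
\begin{proof}[Proof of Theorem~\ref{thm:parts}(1)]
Let $\overline T$ be $T$ combined with $\ep\mapsto-\ep$. It commutes with $d_\ep$, since $T\delta=-\delta T$. By definition $R(\overline Tz,TK)=-T\,R(z,K)$.

If $\alpha_\ep$ is a lift of $\alpha$, then so is $\alpha'_\ep=(-1)^n\overline T\alpha_\ep$, and $\overline T(\alpha_\ep\cdot\alpha)=\alpha'_\ep\cdot\alpha$. Thus $\overline TD_8^\alpha$ is the lift $D_8^{\alpha'}$ formed with $\alpha_\ep'$. Put $\Lambda=(g\otimes g)\tl_H(a)$. We apply Proposition~\ref{prop:formula} to both lifts, and use the symmetry of $H$ with Lemma~\ref{lem:R}(b) in between:
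\[ -T\Lambda=R(D_8^{\alpha'},TK_8)=R(D_8^{\alpha'},K_8)=\Lambda. \]
Since $T(g\otimes g)=(-1)^n(g\otimes g)T$, this says that $T\tl_H(a)=(-1)^{n-1}\tl_H(a)$.
\end{proof}

\section{The cone bimodule and coassociativity}\label{sec:cone}

\subsection{The cone as an algebra}
Let $M=A\oplus A^\vee[1-n]$, with the graded symmetric pairing $\langle-,-\rangle$ given by evaluation. We use the following standard form of the definition of a pre-CY structure (\cite{KTV}; see \cite[Proposition 4.37]{Bou} for infinite-dimensional $A$).

\smallskip
\noindent\emph{The pre-CY structure makes $M$ an $A_\infty$-category containing $A$, for which the expressions $\langle\mu_M(y_1,\dots,y_k),y_0\rangle$ are cyclically invariant.}
\smallskip

We recall the construction, which works in any characteristic. If exactly $l$ of the $y_i$ lie in $A^\vee$, one pairs them with the outputs of $m_{(l)}$ and feeds the other $y_i$ into its corners; for $l=0$ the expression is zero. This defines $\mu_M$ with values in $M$, because $m_{(l)}$ takes values in the algebraic tensor power $A^{\otimes l}$. The $A_\infty$-relations are the components of $m\circ m=0$ paired with functionals.

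As an $A$-bimodule, $M$ is the cone of the morphism $A^\vee[-n]\to A$ that pairs a functional with one output of $\alpha$. The cup product makes $HH^*(A,M)$ an associative algebra, and there is an exact sequence
\begin{equation}\label{eq:les}
HH^*\xrightarrow{\ j\ }HH^*(A,M)\xrightarrow{\ \pi\ }(HH_*)^\vee[1-n]
\end{equation}
in which $j$ is multiplicative. We write $\xi\cdot a$ for $\xi\cdot j(a)$.

\begin{lemma}\label{lem:trace}
The image of $j$ is graded central and contains every graded commutator.
\end{lemma}
\begin{proof}
Centrality is the slide $\varphi\xi\sim\xi\varphi$. For the second claim, let $\xi,\zeta\in C^*(M)$ and $z=\sum z_0[b]\in C_*$ be cycles. The pairing on $M$ induces a chain map $C^*(M)\otimes C_*(M)\to\kk$, and the value of $\pi(\xi\zeta)$ on $z$ is
\[ \langle\xi\zeta,z\rangle=\sum\pm\big\langle\mu_M(b_1,\xi(b_2),b_3,\zeta(b_4),b_5),z_0\big\rangle, \]
summed over the deconcatenations $b=b_1\cdots b_5$. Therefore
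\[ \langle\xi\zeta,z\rangle=(-1)^{|\xi|(|\zeta|+|z|)}\langle\zeta,z\xi\rangle
=(-1)^{|\xi||\zeta|}\langle\zeta,\xi z\rangle=(-1)^{|\xi||\zeta|}\langle\zeta\xi,z\rangle. \]
The outer equalities are cyclic invariance. The middle one is the slide $z\xi\sim\xi z$ between cycles of $C_*(M)$. So $\pi$ kills the commutator, and \eqref{eq:les} applies.
\end{proof}

\subsection{The coproduct as a truncated multiplication}
For $z\in V_1$, define
\[ z^\sharp\colon C_*^\vee\to C^*,\qquad z^\sharp(x)=(-1)^{|z||x|}(x\otimes1)z. \]
Then $(dz)^\sharp=[d,z^\sharp]$. Let $f=\pm v\otimes u\in V_1$ be $\alpha$ with its first output read as a chain, signed so that $(g\otimes1)f=D_7$. The description of $M$ as a cone says that
\[ C^*(M)=C^*\oplus\sigma(C_*^\vee),\qquad[d,\sigma]=f^\sharp, \]
where $\sigma$ is the suitably signed inclusion, of degree $1-n$.

Put $e=(1\otimes g)E_0\in W\otimes W$, so that $dK_7=(g\otimes1)(f-e)$. Since $g\otimes1$ is a quasi-isomorphism, we can choose $K\in V_1$ such that $dK=f-e$ and $K_7-(-1)^n(g\otimes1)K$ is exact. This choice does not involve $\varphi$. A lift $\alpha_\ep$ gives a lift $f_\ep$ of $f$, and Proposition~\ref{prop:formula} with Lemma~\ref{lem:R}(b),(c) gives
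\begin{equation}\label{eq:V1}
R(f_\ep,K)=(1\otimes g)\tl_H(a).
\end{equation}

Define
\[ \iota=\sigma-K^\sharp\colon C_*^\vee\to C^*(M),\qquad\text{so that}\qquad[d,\iota]=e^\sharp. \]
If $x\in C_*^\vee$ is a cycle that vanishes on $W$, then $\iota x$ is a cycle. Let $P\colon C^*(M)\to C^*/W$ be the projection that kills the image of $\iota$. It is a chain map, because $e^\sharp$ takes values in $W$.

\begin{proposition}\label{prop:truncated}
For every homogeneous cycle $x\in C_*^\vee$ that vanishes on $W$, and every $a\in HH^*$,
\[ P([\iota x]\cdot a)=\pm(x\otimes g)\tl_H(a)\quad\text{in }HH^*/W, \]
with a sign that depends only on $n$ and $|x|$.
\end{proposition}
\begin{proof}
We first choose a convenient lift of $\alpha$. Left multiplication by $\varphi$ is a closed triangular endomorphism of the bimodule $M$. Its diagonal entries are $\ell$ on $A$, and the transpose of right multiplication by $\varphi$ on $A^\vee$. Its off-diagonal entry is given by an element of $C_{(2)}$, namely $\alpha$ with $\varphi$ in a corner.

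Let $\kappa$ be the slide $y\varphi\sim\varphi y$, and extend $\kappa^\vee$ by zero to $M$. Adding $\pm[d,\kappa^\vee]$, we obtain a homotopic endomorphism $\Theta$ with diagonal entries $\ell$ and $\ell^\vee$. Its off-diagonal entry is still given by an element of $C_{(2)}$, because the new term is $\alpha$ with $\kappa$ applied to an output. Now add $\ep\Theta$ to the structure maps of the bimodule $M[\ep]$. The result is the cone of a closed morphism $(A_-)^\vee[-n]\to A_+$, with the dual taken over $\kk[\ep]$. Since $C_{(2)}$ embeds in the complex of such morphisms, this morphism is given by a lift $\alpha_\ep$ of $\alpha$.

On $C^*(M)[\ep]$ we thus have $d_\ep=d+\ep\Theta$ and $[d_\ep,\sigma]=f_\ep^\sharp$. Hence
\[ [d_\ep,\iota]=(f_\ep-d_\ep K)^\sharp=(e+r\ep)^\sharp, \]
where $[r]=(1\otimes g)\tl_H(a)$ by \eqref{eq:V1}. Evaluate on $x$ and apply $P$. Since $d\iota x=0$, $P\iota=0$ and $e^\sharp x=0$, we get
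\[ \ep\,P(\Theta\iota x)=(-1)^{n|x|}\big((x\otimes1)r\big)\,\ep. \]
By Lemma~\ref{lem:trace}, the class of $\Theta\iota x$ is $a\cdot[\iota x]=(-1)^{|a||\iota x|}[\iota x]\cdot a$. Moving $\ep$ to the right past it gives the sign $(-1)^{(|a|+1)|\iota x|}$. The product of these two signs is $(-1)^{|\iota x|}$, which does not depend on $a$.
\end{proof}

\subsection{Coassociativity}
\begin{proof}[Proof of Theorem~\ref{thm:parts}(2)]
Since $A$ is connective and $g$ is a quasi-isomorphism, the left term of \eqref{eq:les} lies in degrees $\ge-n$, and the right term lies in degrees $\le1-n$.

Represent two homogeneous functionals on $\rHH_*$ by cycles $x,y\in C_*^\vee$ that vanish on $W$. Put $\xi=[\iota x]$ and $\zeta=[\iota y]$. Both have degree $\le1-n$. Their commutator lies in the image of $j$ by Lemma~\ref{lem:trace}, and it has degree $\le2-2n<-n$. So $\xi$ and $\zeta$ commute.

Put $S_\xi(a)=P(\xi\cdot a)$. By Proposition~\ref{prop:truncated}, $g$ conjugates $(x\otimes1)\lambda_H$ into $\pm S_\xi$. In particular $S_\xi$ vanishes on $W$ and is an operator on $HH^*/W$. It is now enough to show that
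\begin{equation}\label{eq:compose}
S_\zeta S_\xi(a)=P(\zeta\cdot\xi\cdot a).
\end{equation}
If the degree of the two sides is less than $-n$, both vanish. Otherwise
\[ |\xi\cdot a|\ge-n-|\zeta|\ge-1>1-n. \]
Hence $\pi(\xi\cdot a)=0$, and $\xi\cdot a=j(b)$ for some $b\in HH^*$. Then $S_\xi(a)$ is the class of $b$ modulo $W$, and both sides of \eqref{eq:compose} equal $P(\zeta\cdot b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s\colon\rHH_*\to\rHH_*[n-1]$ be the shift, and let $\Delta=(s\otimes s)\lambda_Hs^{-1}$ be the shifted coproduct, of degree zero. By Theorem~\ref{thm:parts}(1), $T\Delta=\Delta$. So $(1\otimes\Delta)\Delta$ is symmetric in its last two factors.

By Theorem~\ref{thm:parts}(2), the operators $(x\otimes1)\Delta$ commute in the graded sense. Over a field, this says that $(1\otimes\Delta)\Delta$ is symmetric in its first two factors. It is therefore invariant under all permutations of the three factors. By cocommutativity, $(\Delta\otimes1)\Delta$ is a cyclic permutation of $(1\otimes\Delta)\Delta$. So the two are equal.
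\end{proof}

\section{An example}\label{sec:example}

This section is not used above. It concerns the assumption on $E_0$ recalled in Remark~\ref{rem:compare}. If $g$ is injective on $W$, the equation for $dX$ in Definition~\ref{def:symmetric} follows by differentiating the other condition. In general it cannot be omitted.

Let $\kk$ have characteristic zero. The algebra $\kk[t_1,t_2,t_3]$ is smooth Calabi--Yau, so it has a nondegenerate pre-CY structure of dimension $3$ \cite{KTV2}. Let $A$ be its disjoint union with an object whose endomorphism algebra is acyclic, with basis the identity $1'$ and an element $h$ with $dh=1'$. Extend the vertices $m_{(l)}$, $l\ge2$, by zero, so that $g(h)=0$.

The Koszul resolution has Euler characteristic zero, so $E$ has a trivialization $(0,H_0)$. Write $[K_8-TK_8]=(g\otimes g)[Z]$ and replace $H_0$ by $H_0-Z/2$. Then $K_8-TK_8$ is exact. Now take
\[ W=\operatorname{span}\{1,\ 1',\ h+1[t_1]\},\qquad H=H_0+h\otimes1,\qquad E_0=-1'\otimes1. \]
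This is a trivialization onto $W$, and it is balanced for degree reasons. It has the same $K_8$ as $H_0$. However, in $\rHH_*\otimes\rHH_*$ the class
\[ \tl_H(t_1)-\tl_{H_0}(t_1)=h\otimes t_1=-\,1[t_1]\otimes t_1 \]
is not $T$-invariant, while $\tl_{H_0}(t_1)$ is $T$-invariant by Theorem~\ref{thm:parts}(1). So $\lambda_H$ is not cocommutative.

\end{document}
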